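\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Improper isometries split Azumaya algebras]{Improper isometries split Azumaya algebras:\\ a short proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First proved that an Azumaya algebra with quadratic pair over a commutative ring has trivial Brauer class if it admits an improper isometry. We give a short direct proof, with no assumption on $2$. Locally, the isometry is conjugation by an odd element of a Clifford algebra, and this element normalizes the transition maps between local splittings so that they glue. The proof uses neither generic algebras nor the case of fields. It also works over schemes and locally ringed topoi, which answers a question of First.
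\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative, and $2$ need not be invertible. An \emph{Azumaya algebra with quadratic pair} over a ring $R$ is a triple $(A,\sigma,f)$ as follows \cite{CF,GNR}.
\begin{itemize}
\item $A$ is an Azumaya $R$-algebra of even degree.
\item $\sigma$ is an orthogonal involution: after a faithfully flat extension of $R$, the algebra $A$ splits and $\sigma$ is adjoint to a regular symmetric bilinear form.
\item $f$ is a linear form on $\Sym(A,\sigma)=\{s\in A:\sigma(s)=s\}$ such that $f(c+\sigma(c))=\Trd(c)$ for all $c\in A$.
\end{itemize}
An \emph{isometry} is an element $a\in A$ with $\sigma(a)a=1$ and $f(asa^{-1})=f(s)$ for all $s\in\Sym(A,\sigma)$. It is \emph{improper} if its Dickson invariant, recalled in \S2, equals $1$. When $2\in R^\times$, this means $\Nrd(a)=-1$.

\begin{theorem}[{First \cite[Thm.~1]{First}}]\label{thm:A}
If $(A,\sigma,f)$ admits an improper isometry, then $[A]=0$ in $\Br R$.
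\end{theorem}

\subsection*{Previous work}
For fields of characteristic not $2$ the theorem is due to Kneser \cite[Lem.~2.6.1b]{Kneser}, and for all fields it is \cite[Cor.~13.43]{KMRT}. First proved it for semilocal rings with $2$ invertible \cite{FirstSemi}, and then for all rings \cite{First}.

The proof in \cite{First} is the only one we know of in that generality. Using highly versal torsors \cite{FirstVersal} and the smoothness and connectedness of special orthogonal groups, it realizes $(A,\sigma,f,a)$ as a specialization of an example over a smooth $\Z$-domain. It then applies the Auslander--Goldman theorem, that the Brauer group of a regular domain injects into that of its fraction field, and quotes the theorem for fields. That method does not extend to schemes or locally ringed topoi, and \cite{First} leaves open whether the theorem holds there.

\subsection*{What is new}
We prove Theorem~\ref{thm:A} by constructing a module $P$ with $A\cong\End_R(P)$. None of the results just listed is used, so the case of fields is reproved as well. The inputs are three textbook facts: the Skolem--Noether theorem, the structure theorem for the Clifford algebra of a quadratic form, and faithfully flat descent. They are recalled in \S2, and the proof is \S3. With a few more lines (\S4), the same construction sharpens the conclusion and answers First's question.

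\begin{theorem}\label{thm:B}
Let $(A,\sigma,f)$ be an Azumaya algebra with quadratic pair over a ring, a scheme or a locally ringed topos. If it admits an improper isometry, then $A$ is the endomorphism algebra of a locally free module $P$ of finite rank, and $(\sigma,f)$ is adjoint to a regular scalar-valued quadratic form on $P$.
\end{theorem}

The idea is the following. Locally $A=\End(V)$ for a quadratic space $V$. The transition isometries $g$ between these spaces are determined only up to a scalar $\eps$ with $\eps^2=1$, and this is why the spaces may fail to glue. An improper isometry singles out a line in the \emph{odd} part of the Clifford algebra. The scalar $\lambda$ by which $g$ acts on these lines therefore has the same ambiguity $\eps$. So the maps $\lambda^{-1}g$ are unambiguous, and they glue.

Lemmas~\ref{lem:split} and~\ref{lem:lift} are standard and are proved for completeness. The second belongs to the classical theory of the Clifford group; see \cite[Ch.~IV]{Knus}. The cancellation of signs between $V$ and the odd Clifford part also underlies the Clifford bimodule used over fields in \cite[\S9, \S13]{KMRT}. The new step is Lemma~\ref{lem:glue}.

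\section{Standard facts}

In \S\S2--3, \emph{locally} means after a faithfully flat extension of the base ring. This includes passing to a finite cover by principal open sets. We use the following facts about a ring $S$.

\begin{enumerate}
\item[(F1)] \emph{Skolem--Noether} \cite[Ch.~III, \S5]{Knus}. An Azumaya $S$-algebra has centre $S$, and each of its $S$-algebra automorphisms is Zariski-locally inner.

\item[(F2)] \emph{Clifford algebras} \cite[Ch.~IV, \S2]{Knus}. Let $V$ be a finitely generated projective $S$-module of positive even rank, and let $q$ be a quadratic form on $V$ with regular polar form. Then the Clifford algebra $C(q)=C_0\oplus C_1$ is an Azumaya $S$-algebra, and the centre $Z$ of $C_0$ is quadratic \'etale, that is, locally isomorphic to $S\times S$.

\item[(F3)] \emph{Descent} \cite[Ch.~III, \S1]{Knus}. For a faithfully flat map $S\to T$, base change is an equivalence from finitely generated projective $S$-modules to finitely generated projective $T$-modules with a descent datum.
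\end{enumerate}

An isometry $g$ of quadratic spaces induces a graded isomorphism $C(g)$ of Clifford algebras. The \emph{Dickson invariant} is the homomorphism $\mathbf{O}(q)\to\mathbf{Aut}(Z)=\Z/2\Z$ given by $a\mapsto C(a)|_Z$ \cite[Ch.~IV, \S5]{Knus}. On each geometric fibre its kernel is the identity component, so it is the map $\Delta$ of \cite{CF,First}. Thus $a$ is improper exactly when $C(a)$ locally exchanges the two factors of $Z\cong S\times S$. For an isometry of $(A,\sigma,f)$, the invariant is computed locally through the following dictionary.

A \emph{splitting} over an $R$-ring $S$ is a pair $(V,b)$, where $V$ is a finitely generated projective $S$-module with an identification $A_S=\End_S(V)$, and $b$ is a regular symmetric bilinear form on $V$ with adjoint involution $\sigma_S$. Splittings exist locally, by the definition of an orthogonal involution. Given one, define $\theta_{v,w}\in A_S$ and $q\colon V\to S$ by
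\[
\theta_{v,w}(u)=b(w,u)\,v,\qquad q(v)=f_S(\theta_{v,v}).
\]
One says that $(\sigma_S,f_S)$ is \emph{adjoint} to $q$.

\begin{lemma}\label{lem:split}
Let $(V,b)$ and $(V',b')$ be splittings over $S$.
\begin{enumerate}
\item[(i)] The map $q$ is a quadratic form with polar form $b$. Its isometries are those of $(A_S,\sigma_S,f_S)$.
\item[(ii)] Locally there is an $A$-linear isometry $g\colon(V,q)\to(V',q')$. Any other one is $\eps g$ for a scalar $\eps$ with $\eps^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sigma(\theta_{v,w})=\theta_{w,v}$, so the polar form of $q$ is $f(\theta_{v,w}+\theta_{w,v})=\Trd(\theta_{v,w})=b(v,w)$. Since $\theta$ identifies $V\otimes V$ with $A_S$, the elements $\theta_{v,v}$ span $\Sym(A_S,\sigma_S)$. An element $c\in A_S$ preserves $b$ if and only if $\sigma(c)c=1$. In that case $c\,\theta_{v,v}\,c^{-1}=\theta_{cv,cv}$, so $c$ preserves $f$ if and only if it preserves $q$.

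(ii) The $S$-modules $V$ and $V'$ have the same rank, so they are locally isomorphic. By (F1) they are locally isomorphic as $A_S$-modules, and we identify them. Write $b'(v,w)=b(\mu v,w)$ with $\mu\in A_S^\times$. Both forms have adjoint involution $\sigma_S$, so $\mu$ is central, that is, $\mu\in S^\times$. Hence $q'=\mu q$. Over the faithfully flat extension $S[t]/(t^2-\mu)$, multiplication by $t^{-1}$ is the required isometry. Finally, an $A$-linear automorphism of $V$ is a scalar $\eps$, and it preserves $b$ only if $\eps^2=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Fix an improper isometry $a$ of $(A,\sigma,f)$. Given a splitting $(V,b)$ over $S$, a \emph{lift} of $a$ is a unit $x\in C(q)$ such that
\[
xvx^{-1}=a(v)\qquad\text{for all }v\in V.
\]

\begin{lemma}\label{lem:lift}
Lifts exist Zariski-locally, any two differ by a unique factor in $S^\times$, and every lift lies in $C_1$.
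\end{lemma}

\begin{proof}
A lift is a unit whose inner automorphism is $C(a)$, so the first two claims follow from (F1) and (F2). The last can be checked locally, so assume $Z=S\times S$ and put $e=(1,0)$. Since $a$ is improper, $xe=(1-e)x$. The even component $x_0$ of $x$ satisfies the same equation and commutes with $e$. Hence $(2e-1)x_0=0$. As $(2e-1)^2=1$, we get $x_0=0$.
\end{proof}

A \emph{marked splitting} $M=(V,b,x)$ is a splitting together with a lift of $a$.

\begin{lemma}\label{lem:glue}
To any two marked splittings $M,M'$ over $S$ one can attach an $A_S$-linear isomorphism $h_{M',M}\colon V\to V'$, compatibly with base change, so that
\[
h_{M'',M'}\circ h_{M',M}=h_{M'',M}.
\]
\end{lemma}

\begin{proof}
Let $T$ be an $S$-ring over which there is an $A$-linear isometry $g\colon V_T\to V'_T$. Since $a\in A$, the map $g$ commutes with $a$, so $C(g)(x)$ is a lift of $a$ in $C(q'_T)$. Define $\lambda\in T^\times$ and $h_T$ by
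\begin{equation}\label{eq:h}
C(g)(x)=\lambda x',\qquad h_T=\lambda^{-1}g.
\end{equation}
Any other choice of $g$ has the form $\eps g$ with $\eps^2=1$. \emph{Because $x$ is odd}, $C(\eps g)(x)=\eps\,C(g)(x)$. So $\lambda$ is replaced by $\eps\lambda$, and $h_T$ does not depend on $g$. In particular, $h_T$ commutes with base change in $T$.

By Lemma~\ref{lem:split}(ii) we can take $T$ faithfully flat over $S$. Both pullbacks of $h_T$ to $T\otimes_ST$ equal $h_{T\otimes_ST}$, so $h_T$ descends to an $A_S$-linear isomorphism $h_{M',M}\colon V\to V'$. This map is given by \eqref{eq:h} over every $S$-ring $T'$ where some $g$ exists, as one checks over $T'\otimes_ST$. Hence it is independent of $T$ and commutes with base change in $S$.

The composition rule can be checked locally. There, $C(g)(x)=\lambda x'$ and $C(g')(x')=\lambda'x''$ give $C(g'g)(x)=\lambda\lambda'x''$, as required.
\end{proof}

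\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:lift} there is a marked splitting $M=(V,b,x)$ over some faithfully flat $R$-ring $S$. Let $M_1,M_2$ be its two pullbacks to $S\otimes_RS$. By Lemma~\ref{lem:glue}, the $A$-linear isomorphism $h_{M_2,M_1}$ satisfies the cocycle condition over $S\otimes_RS\otimes_RS$. By (F3), the module $V$ with its $A$-action descends to a finitely generated projective $R$-module $P$ with an $A$-action. The map $A\to\End_R(P)$ becomes an isomorphism over $S$, so it is an isomorphism. Thus $[A]=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

This section is not needed for Theorem~\ref{thm:A}.

\subsection*{Rings}
Let $(V,b,x)$ be a marked splitting over $S$, and let $\tau$ be the anti-automorphism of $C(q)$ that fixes $V$ pointwise. Applying $\tau$ to $xv=a(v)x$ gives $v\tau(x)=\tau(x)a(v)$. Therefore
\[
\tau(x)x\,v=\tau(x)a(v)x=v\,\tau(x)x\qquad(v\in V),
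\]
and the spinor norm $N(x)=\tau(x)x$ lies in $S^\times$. The map $C(g)$ in \eqref{eq:h} commutes with $\tau$, so
\[
N(x')=\lambda^{-2}N(x),\qquad b'(h_Tv,h_Tw)=\lambda^{-2}b(v,w).
\]
Thus $h_{M',M}$ carries the form $N(x)^{-1}b$ to $N(x')^{-1}b'$. In the proof of Theorem~\ref{thm:A}, the form $N(x)^{-1}b$ therefore descends to a bilinear form $B$ on $P$. It is regular and symmetric with adjoint involution $\sigma$, because this holds over $S$. So $(P,B)$ is a splitting over $R$ itself. By Lemma~\ref{lem:split}(i), $(\sigma,f)$ is adjoint to a regular quadratic form $P\to R$.

\subsection*{Topoi and schemes}
Let $(X,\cO)$ be a locally ringed topos. We use locality only in the following form: if $s_1,\dots,s_m$ generate the unit ideal of $\cO(U)$, then $U$ has a covering on each member of which some $s_k$ is invertible.

The definitions of \S1 are now read for sheaves. Thus the final object is covered by objects $U_i$ over which $(A,\sigma)$ is a matrix algebra of even size with the involution adjoint to an invertible symmetric matrix. If $U$ maps to some $U_i$, then $A(U)$ is an Azumaya algebra with quadratic pair over the ring $\cO(U)$, and restriction along $U'\to U$ is base change. A global section $a$ of $A$ is an improper isometry if, for some such covering, it is one in every $A(U_i)$. When $2$ is invertible, this again means $\sigma(a)a=1$ and $\Nrd(a)=-1$.

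By Lemma~\ref{lem:lift}, lifts of $a$ exist Zariski-locally on $\Spec\cO(U_i)$. By locality we may refine the covering so that each $A(U_i)$ has a marked splitting $M_i=(V_i,b_i,x_i)$ over $\cO(U_i)$, with $V_i$ free. Lemma~\ref{lem:glue}, applied with $R=S=\cO(U_i\times U_j)$, gives $A$-linear isomorphisms $h_{ji}$ between the restrictions of $V_i$ and $V_j$. They satisfy $h_{kj}h_{ji}=h_{ki}$ over $U_i\times U_j\times U_k$, and we have just seen that they respect the forms $N(x_i)^{-1}b_i$.

Hence the free sheaves defined by the $V_i$ glue to a locally free $\cO$-module $P$ with an $A$-action and a bilinear form $B$. The map $A\to\mathcal{E}nd(P)$ is an isomorphism, and $v\mapsto f(\theta_{v,v})$ is a regular quadratic form with polar form $B$ and adjoint pair $(\sigma,f)$, because these statements hold on each $U_i$.

For a scheme, apply this to its fppf topos. There, locally free modules of finite rank are ordinary vector bundles, by (F3). \qed

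\end{document}
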